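\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\iy}{\infty}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{ip}[thm]{Inverse Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Four spectra determine a functional-differential\\[0.2cm] operator with involution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We study the recovery of the coefficients $p,q\in L_1(-1,1)$ of the operator $-\al u''(x)-u''(-x)+p(x)u(x)+q(x)u(-x)$ from spectra. For $\al\in(-1,1)\cup(\mathbb C\setminus\mathbb R)$, Bondarenko proved uniqueness by five spectra and conjectured that these data are minimal. We prove that, for every such $\al$, four spectra suffice, with no additional assumptions on the coefficients or the eigenvalues. We also show that no three of the six standard spectra suffice. For real $\al$ with $|\al|>1$, a case that was left open, we prove that five spectra always suffice and that four suffice for generic coefficients.

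\medskip

{\bf Keywords:} inverse spectral problems; involution; matrix Sturm--Liouville operator with weight; uniqueness; minimal spectral data.

\medskip

{\bf AMS Mathematics Subject Classification (2020):} 34K29 34K08 34K10 34A55

\section{Introduction}

This paper deals with the functional-differential equation
\begin{equation}\label{equ}
-\al u''(x)-u''(-x)+p(x)u(x)+q(x)u(-x)=\la u(x),\quad x\in(-1,1),
\end{equation}
which contains the involution $x\mapsto -x$. Here $\al\in\mathbb C\setminus\{-1,1\}$ is a known constant, $p,q\in L_1(-1,1)$ are complex-valued, and $u'$ is absolutely continuous. We ask how many spectra are needed to determine $p$ and $q$.

For the Sturm--Liouville operator, the corresponding question goes back to Borg \cite{Borg}, and the answer is two (see also \cite{Mar,FY}). Operators with involution have a well-developed direct spectral theory (see \cite{VSh} and the references in \cite{B}), but much less is known about inverse problems for them. To describe the situation, we introduce the linear forms
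$$
U_1(u)=u(1),\quad U_2(u)=u(-1),\quad U_3(u)=u'(1),\quad U_4(u)=-u'(-1).
$$
For $j\ne k$, let $\Lambda_{jk}=\Lambda_{kj}$ be the spectrum of \eqref{equ} under the conditions $U_j(u)=U_k(u)=0$. Each eigenvalue is counted with its multiplicity as a zero of the characteristic function. These six \emph{standard spectra} fall into three \emph{pairs}:
$$
\Lambda_{12},\Lambda_{34}\ \text{(Dirichlet, Neumann)};\qquad
\Lambda_{14},\Lambda_{23}\ \text{(mixed)};\qquad
\Lambda_{13},\Lambda_{24}\ \text{(Cauchy)}.
$$
Put
$$
\mathcal A=(-1,1)\cup(\mathbb C\setminus\mathbb R),\qquad \mathcal E=\{\cos\pi r\colon r\in\mathbb Q\}.
$$
Bondarenko \cite[Theorem~4.3]{B} proved that, for $\al\in\mathcal A$, the five standard spectra other than $\Lambda_{34}$ determine $p$ and $q$. She conjectured that these data are minimal \cite[Remark~4.7]{B} and left the case $\al\in\mathbb R\setminus(-1,1)$ open \cite[Remark~4.5]{B}. We know of no later improvement of her theorem. Our results are as follows.

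\begin{itemize}
\item For every $\al\in\mathcal A$, \emph{four} spectra determine $p$ and $q$: the Dirichlet and Neumann spectra, one mixed spectrum, and one Cauchy spectrum. If $\al\in\mathcal A\setminus\mathcal E$, then any four spectra that meet all three pairs do so (Theorem~\ref{thm:four}). For such $\al$, one spectrum can simply be deleted from the data of \cite{B}, so the conjecture fails.
\item For every $\al\in\mathcal A$, no three standard spectra determine $p$ and $q$ (Theorem~\ref{thm:three}). Thus the least sufficient number of standard spectra is exactly four.
\item For every $\al\ne\pm1$, any five standard spectra determine $p$ and $q$. For real $\al$ with $|\al|>1$, four suffice for generic $p,q$ (Theorem~\ref{thm:five}).
\end{itemize}

As in \cite{B}, where the idea is credited to Buterin, we reduce \eqref{equ} to a matrix Sturm--Liouville equation with a weight. From \cite{B} we also take the use of Yurko's method of spectral mappings \cite{Yur} along the rays where the two exponents of the system grow equally fast. For higher-order differential operators, it is known that the amount of data can be reduced under a \emph{separation condition}, which requires certain spectra to be disjoint (see Leibenson \cite{Leib} and Guan, Yang, and Bondarenko \cite{GYB1,GYB2}). The main point of this paper is that no such condition is needed for \eqref{equ} with $\al\in\mathcal A$. Four spectra determine the Weyl matrix up to a rational function, and the behavior of the spectral mapping near the endpoint forces this function to vanish.

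For real $\al$ with $|\al|>1$, the rays just mentioned do not exist. The matrix equation then corresponds to a hyperbolic system with two velocities. For such systems, Belishev and Ivanov \cite{BI} proved local uniqueness of the potential in the time domain, and Rakesh and Sacks \cite{RS} obtained a stability result. We give a direct global proof for complex integrable potentials. It uses the completeness of products of solutions, an approach that goes back to Borg.

The paper is organized as follows. In Section~\ref{sec:prelim}, we pass to the matrix form and estimate the characteristic functions. Section~\ref{sec:matr} contains two uniqueness theorems for the matrix equation, which are applied to \eqref{equ} in Section~\ref{sec:inv}. Counterexamples are constructed in Section~\ref{sec:min}, which ends with the questions that we leave open. Two auxiliary lemmas are proved in the Appendix.

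\section{Preliminaries}\label{sec:prelim}

\subsection{Reduction to the matrix form}

Let the subscripts $e$ and $o$ denote the even and the odd part of a function. Put $Y=[y_1,y_2]^T=[u_e,u_o]^T$. Equation \eqref{equ} is equivalent to
\begin{gather}\label{eqY}
-Y''+Q(x)Y=\la WY,\quad x\in(0,1),\\ \label{bc0}
y_1'(0)=y_2(0)=0,
\end{gather}
where
$$
W=\diag\{w_1,w_2\},\quad w_1=\frac1{\al+1},\quad w_2=\frac1{\al-1},\quad
Q=W\begin{bmatrix}(p+q)_e&(p-q)_o\\ (p+q)_o&(p-q)_e\end{bmatrix}.
$$
The map $(p,q)\mapsto Q$ is an isomorphism onto the space of all $(2\times2)$ matrix functions with entries in $L_1(0,1)$. Fix $d_j=\sqrt{w_j}$, and put $D=\diag\{d_1,d_2\}$ and $d_\pm=d_1\pm d_2$. Then $d_+d_-=w_1-w_2\ne0$ and
\begin{equation}\label{jouk}
\frac{d_+}{d_-}+\frac{d_-}{d_+}=-2\al,\qquad\quad \al\in\mathcal A\ \Leftrightarrow\ \frac{d_1}{d_2}\notin\mathbb R.
\end{equation}

The vector $\vec Y=[y_1,y_2,y_1',y_2']^T$ satisfies
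\begin{equation}\label{sys}
\vec Y'=A(x,\la)\vec Y,\qquad A=\begin{bmatrix}0&I\\ Q-\la W&0\end{bmatrix}.
\end{equation}
Let $e_j$ denote the standard basis vectors. Let $\Phi(x,\la)$ and $\Psi(x,\la)$ be the $(4\times2)$ and $(4\times4)$ solutions of \eqref{sys} with $\Phi(0,\la)=[e_1,e_4]$ and $\Psi(1,\la)=I$. They are entire in $\la$ of order at most $1/2$, and $\det\Psi\equiv1$. The column space $\Pi(\la)$ of $\Phi(1,\la)$ is the plane of the Cauchy data at $x=1$ of all solutions of \eqref{eqY}--\eqref{bc0}. Specifying $\Pi(\la)$ is equivalent to specifying the Weyl matrix of \cite{B}.

We have $[U_j(u)]_{j=1}^4=U\vec Y(1)$, where
$$
U=\begin{bmatrix}U_0&0\\0&U_0\end{bmatrix},\qquad U_0=\begin{bmatrix}1&1\\1&-1\end{bmatrix},\qquad U^{-1}=\tfrac12U.
$$
Hence $\Lambda_{jk}$ is the sequence of zeros of the minor $\Delta_{jk}(\la)=-\Delta_{kj}(\la)$ formed by the rows $j$ and $k$ of $U\Phi(1,\la)$. The six minors determine $\Pi(\la)$. They satisfy the Pl\"ucker identity
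\begin{equation}\label{plu}
\Delta_{mj}\Delta_{lk}-\Delta_{mk}\Delta_{lj}=\Delta_{ml}\Delta_{jk},\qquad \{j,k,l,m\}=\{1,2,3,4\}.
\end{equation}

Throughout, a tilde marks the objects related to a second pair of coefficients $\tilde p,\tilde q\in L_1(-1,1)$, with the same $\al$.

\subsection{Asymptotics of the characteristic functions}

Put $\la=\rho^2$ and $G_\rho=\diag\{I,(\rho D)^{-1}\}$. The vector $Z=G_\rho\vec Y$ satisfies
\begin{equation}\label{sysZ}
Z'=(\rho J+\rho^{-1}V(x))Z,\qquad J=\begin{bmatrix}0&D\\-D&0\end{bmatrix},\quad V=\begin{bmatrix}0&0\\D^{-1}Q&0\end{bmatrix}.
\end{equation}
The matrix $J$ has the orthonormal eigenvectors $(e_j\pm ie_{j+2})/\sqrt2$ with the eigenvalues $\pm id_j$, $j=1,2$. Denote
\begin{gather*}
c_j=\cos\rho d_j,\quad s_j=\sin\rho d_j,\quad h=|\im\rho d_1|+|\im\rho d_2|,\quad \sigma_1=\sigma_2=0,\quad\sigma_3=\sigma_4=1,\\
\Delta^0_{12}=-2c_1s_2,\qquad \Delta^0_{34}=2d_1d_2s_1c_2,\qquad \Delta^0_{kj}=-\Delta^0_{jk},\\
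\Delta^0_{13}=-\Delta^0_{24}=d_2c_1c_2+d_1s_1s_2,\qquad \Delta^0_{23}=-\Delta^0_{14}=d_2c_1c_2-d_1s_1s_2.
\end{gather*}

\begin{lem}\label{lem:as}
(i) As $|\rho|\to\iy$, uniformly in $\arg\rho$,
\begin{equation}\label{asD}
\Delta_{jk}(\rho^2)=d_2^{-1}\rho^{\sigma_j+\sigma_k-1}\big(\Delta^0_{jk}+O(\rho^{-1}e^{h})\big).
\end{equation}

(ii) On every ray where $\rho d_1$ and $\rho d_2$ are non-real, $|\Delta_{jk}^0|\ge ce^h$ for large $|\rho|$, with some $c>0$. Moreover, $\Delta_{jk}\not\equiv0$, and $\Lambda_{jk}=\tilde\Lambda_{jk}$ implies $\Delta_{jk}\equiv\tilde\Delta_{jk}$.

(iii) If $\al\in\mathcal A$ and $j,k,l$ are distinct, then $|\Delta^0_{lj}|+|\Delta^0_{lk}|\ge ce^h$ for all large $|\rho|$, with some $c>0$.
\end{lem}

\begin{proof}
(i) The columns $Z_1,Z_2$ of $G_\rho\Phi\diag\{1,\rho d_2\}$ solve \eqref{sysZ} with the initial values $e_1,e_4$. Their exterior product solves the induced system in $\bigwedge^2\mathbb C^4$, with the matrix $\rho\hat J+\rho^{-1}\hat V(x)$. Here $\hat V$ is integrable, and $\hat J$ is normal with the eigenvalues $0,0,\pm id_1\pm id_2$. Hence $\|\exp(\rho\hat Jx)\|=e^{hx}$ for $x\ge0$. By Gronwall's inequality, $Z_1\wedge Z_2$ at $x=1$ differs from its value for $Q=0$ by $O(\rho^{-1}e^h)$. Computing the minors for $Q=0$, we obtain \eqref{asD}.

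(ii) On such a ray, each ratio $s_j/c_j$ tends to $i$ or $-i$. Since $d_\pm\ne0$, the ratio $\Delta^0_{jk}/(c_1c_2)$ has a non-zero limit. This gives the estimate and shows that $\Delta_{jk}/\tilde\Delta_{jk}\to1$ along the ray. If the zeros coincide, this quotient is constant by Hadamard's theorem.

(iii) By \eqref{jouk}, $h\to\iy$ as $|\rho|\to\iy$. Suppose that $|\im\rho d_2|\ge h/2$; the other case is analogous. Then $s_2/c_2=\pm i+o(1)$. After division by $c_2$, the functions $\Delta^0_{12},\Delta^0_{34},\Delta^0_{13},\Delta^0_{23}$ become linear forms in $(c_1,s_1)$. Up to $o(1)$ in the coefficients, these forms are
$$
\mp2ic_1,\qquad 2d_1d_2s_1,\qquad d_2c_1\pm id_1s_1,\qquad d_2c_1\mp id_1s_1,
$$
and any two of them are linearly independent. Up to sign, $\Delta^0_{lj}$ and $\Delta^0_{lk}$ are two different functions among these four. It remains to note that $|c_2|(|c_1|+|s_1|)\ge ce^h$.
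\end{proof}

\section{Matrix Sturm--Liouville operator}\label{sec:matr}

\subsection{The case $\al\in\mathcal A$}

Fix distinct $m,l\in\{1,2,3,4\}$, and put
\begin{equation}\label{defN}
N=U^{-1}e_me_l^TU,\qquad \sigma=\sigma_m-\sigma_l\in\{-1,0,1\}.
\end{equation}
We write $X_{jk}$ or $[X]_{jk}$ for the $(2\times2)$ blocks of a $(4\times4)$ matrix $X$. The only non-zero block of $N$ is $N_{\sigma_m+1,\sigma_l+1}$, and each of its four entries equals $\pm\frac12$. The next theorem shows that $\Pi(\la)$ admits no rational perturbation in the direction $N$.

\begin{thm}\label{thm:rigid}
Let $\al\in\mathcal A$, and suppose that $\sigma=0$ or $\al\notin\mathcal E$. Let $f$ be a rational function such that $f(\rho^2)=O(\rho^{\sigma-1})$ as $|\rho|\to\iy$ and
\begin{equation}\label{shear}
(I+f(\la)N)\,\tilde\Pi(\la)=\Pi(\la)
\end{equation}
for all large $|\la|$. Then $f\equiv0$ and $Q=\tilde Q$ a.e.\ on $(0,1)$.
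\end{thm}

\begin{proof}
Consider the matrix of spectral mappings
$$
P(x,\la)=\Psi(x,\la)(I+f(\la)N)\tilde\Psi^{-1}(x,\la),\qquad P'=AP-P\tilde A.
$$

\emph{Step 1: $P$ is rational in $\la$.} Let $|\rho|\to\iy$ along a ray on which $\rho d_+$ or $\rho d_-$ is real. Then $|\im\rho d_1|=|\im\rho d_2|=:\tau>0$. Hence $\mathbb C^4$ is the orthogonal sum of two $J$-invariant planes $H_\pm$, and $\exp(\rho Jx)$ acts on $H_\pm$ as $e^{\pm\tau x}$ times a unitary operator.

Let $Z_\pm$ be the $(4\times2)$ solutions of \eqref{sysZ} such that $Z_+(0)=[e_1,e_4]$ and the columns of $Z_-(1)$ are a fixed orthonormal basis of $H_-$. By Gronwall's inequality,
$$
T(x):=\big[e^{-\tau x}Z_+(x),\ e^{-\tau(1-x)}Z_-(x)\big]=T_0(x)+O(\rho^{-1}),
$$
where $T_0$ corresponds to $Q=0$. Likewise, $\tilde T=T_0+O(\rho^{-1})$. In an orthonormal basis adapted to $H_+\oplus H_-$, the bounded matrix $T_0(x)$ is block lower triangular. Its diagonal blocks are unitary up to the factors $2^{-1/2}$ and $1$. Thus $T_0^{-1}$ is bounded too.

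Put $\Theta=\diag\{e^{-\tau(1-x)}I,\,e^{\tau(1-x)}I\}$. Then $G_\rho\Psi G_\rho^{-1}=T(x)\Theta T^{-1}(1)$, and so
$$
G_\rho PG_\rho^{-1}=T(x)\,\Theta B\Theta^{-1}\,\tilde T^{-1}(x),\qquad
B:=T^{-1}(1)\,(I+fG_\rho NG_\rho^{-1})\,\tilde T(1).
$$
Since $G_\rho NG_\rho^{-1}=O(\rho^{-\sigma})$, we have $B=I+O(\rho^{-1})$. The columns of $Z_+(1)$ span $G_\rho\Pi(\la)$, so \eqref{shear} means that $B_{21}=0$. Conjugation by $\Theta$ only multiplies $B_{12}$ by $e^{-2\tau(1-x)}\le1$. Therefore $G_\rho PG_\rho^{-1}=I+O(\rho^{-1})$, that is,
$$
P_{11},P_{22}=I+O(\rho^{-1}),\qquad P_{12}=O(\rho^{-2}),\qquad P_{21}=O(1).
$$

By \eqref{jouk}, these estimates hold on two distinct rays of the $\la$-plane. The product of $P(x,\cdot)$ and the denominator of $f$ is entire of order at most $1/2$. By the Phragm\'en--Lindel\"of theorem, it is a polynomial. Thus $P(x,\cdot)$ is rational, and at $\la=\iy$
\begin{equation}\label{laur}
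P_{11},P_{22}=I+O(\la^{-1}),\qquad P_{12}=r(x)\la^{-1}+O(\la^{-2}),\qquad P_{21}=r_0(x)+O(\la^{-1}).
\end{equation}

\emph{Step 2: $r(x)$ is diagonal.} The Laurent coefficients of $P$ are integrals over a fixed circle, so they are absolutely continuous in $x$. Compare the coefficients of $\la^0$ in the equations
$$
P_{11}'=P_{21}-P_{12}(\tilde Q-\la W),\qquad P_{22}'=(Q-\la W)P_{12}-P_{21}.
$$
This gives
\begin{equation}\label{comm}
r(x)W=Wr(x)=-r_0(x),\qquad x\in[0,1].
\end{equation}
Since $w_1\ne w_2$, the matrix $r(x)$ is diagonal.

We also have $f(\iy)=0$. For $\sigma\le0$, this is part of the hypothesis. For $\sigma=1$, we have $P_{12}(1,\la)=0$, so $r(1)=0$, and \eqref{comm} gives $f(\iy)N_{21}=r_0(1)=0$.

\emph{Step 3: $f\equiv0$.} Suppose, on the contrary, that $f(\la)=c\la^{-n-1}(1+O(\la^{-1}))$ with $c\ne0$ and an integer $n\ge0$. Since $\Psi\tilde\Psi^{-1}$ is entire in $\la$, for small $\eps>0$ we have
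\begin{equation}\label{res}
r(1-\eps)=\frac1{2\pi i}\oint_{|\la|=\eps^{-2}}f(\la)\,\big[\Psi N\tilde\Psi^{-1}\big]_{12}(1-\eps,\la)\,d\la.
\end{equation}
Put $\la=\zeta\eps^{-2}$ and $E_\eps=\diag\{I,\eps I\}$. The matrix function $t\mapsto E_\eps\Psi(1-\eps t,\la)E_\eps^{-1}$ equals $I$ at $t=0$ and solves the system with the matrix
$$
-\begin{bmatrix}0&I\\ \eps^2Q(1-\eps t)-\zeta W&0\end{bmatrix},\qquad t\in(0,1).
$$
As $\eps\to0$, we have $\eps^2Q(1-\eps t)\to0$ in $L_1(0,1)$. Hence, uniformly for $|\zeta|=1$,
$$
E_\eps\Psi(1-\eps,\la)E_\eps^{-1}\to\begin{bmatrix}C&-S\\ \zeta WS&C\end{bmatrix},\qquad
E_\eps\tilde\Psi^{-1}(1-\eps,\la)E_\eps^{-1}\to\begin{bmatrix}C&S\\ -\zeta WS&C\end{bmatrix},
$$
where $C=\cos(\sqrt\zeta D)$ and $S=(\sqrt\zeta D)^{-1}\sin(\sqrt\zeta D)$. Furthermore, $E_\eps NE_\eps^{-1}=\eps^\sigma N$, and $X_{12}=\eps[E_\eps XE_\eps^{-1}]_{12}$ for any $X$. So \eqref{res} yields
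$$
r(1-\eps)=c\,\eps^{2n+1+\sigma}(K_n+o(1)),
$$
where $K_n$ is the coefficient of $\zeta^n$ in the Taylor series of
$$
CN_{11}S+CN_{12}C-SN_{21}S-SN_{22}C.
$$
By Step 2, $K_n$ is diagonal. Only one of the four terms above is present. By the product formulas for the sine and the cosine, the two off-diagonal entries of $K_n$ are non-zero multiples of
$$
\begin{array}{ll}
d_+^{2n+1}+d_-^{2n+1}\ \text{ and }\ d_+^{2n+1}-d_-^{2n+1}\ \text{ (in some order)}&\text{if }\sigma=0,\\[2pt]
d_+^{2n+2}-d_-^{2n+2}&\text{if }\sigma=1,\\[2pt]
d_+^{2n}+d_-^{2n}&\text{if }\sigma=-1.
\end{array}
$$
If $\sigma=0$, these entries cannot both vanish, because $d_+\ne0$. If $\sigma=\pm1$, their vanishing implies that $d_+/d_-$ is a root of unity, and then $\al\in\mathcal E$ by \eqref{jouk}. In both cases, we reach a contradiction.

\emph{Step 4.} Since $f\equiv0$, the matrix $P$ is entire in $\la$. Then \eqref{laur} and Liouville's theorem give $P_{11}=P_{22}=I$, $P_{12}=0$, and $P_{21}=r_0$. In particular, $r=0$, so $r_0=0$ by \eqref{comm}. Hence $\Psi\equiv\tilde\Psi$, and $Q=\tilde Q$ a.e.
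\end{proof}

\subsection{The case of real $\al$ with $|\al|>1$}

Let $Y^*$ solve \eqref{eqY}--\eqref{bc0} with the transposed potential $Q^T$, and let $\tilde Y$ solve the same problem with $\tilde Q$. Their Wronskian $\langle Y^*,\tilde Y\rangle=(Y^*)^T\tilde Y'-({Y^*}')^T\tilde Y$ vanishes at $x=0$, and differentiation gives
\begin{equation}\label{wron}
\langle Y^*,\tilde Y\rangle\big|_{x=1}=\int_0^1(Y^*)^T(\tilde Q-Q)\tilde Y\,dx.
\end{equation}

\begin{thm}\label{thm:real}
Let $\al\in\mathbb R$, $|\al|>1$. If $\Pi(\la)\equiv\tilde\Pi(\la)$, then $Q=\tilde Q$ a.e.\ on $(0,1)$.
\end{thm}

\begin{proof}
Put $\beta_j=|w_j|^{1/2}$ and $\la=-z^2\sign\al$, where $z=\eta+i\xi$ and $\eta>0$ is large. Equation \eqref{eqY} becomes $Y''=(z^2\diag\{\beta_1^2,\beta_2^2\}+Q)Y$. Let $\chi_1(x)=\cosh z\beta_1x$ and $\chi_2(x)=\sinh z\beta_2x$.

We first construct solutions $Y_j$, $j=1,2$, of \eqref{eqY}--\eqref{bc0} such that
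\begin{equation}\label{special}
Y_j(x)=\chi_j(x)e_j+O(z^{-1}e^{\eta\beta_jx})
\end{equation}
uniformly in $x$ and $\xi$. Fix $j$. For $k=1,2$, define
$$
g_k(x,t)=\frac1{z\beta_k}\begin{cases}
\mathbf 1_{\{t<x\}}\sinh z\beta_k(x-t),&\beta_k\le\beta_j,\\
-\chi_k(\min\{x,t\})\,e^{-z\beta_k\max\{x,t\}},&\beta_k>\beta_j.
\end{cases}
$$
This is a Green function of $y''-z^2\beta_k^2y$ that satisfies the $k$-th condition in \eqref{bc0}. In both cases, $|g_k(x,t)|\le C|z|^{-1}e^{\eta\beta_j(x-t)}$. Hence the equation
$$
Y_j(x)=\chi_j(x)e_j+\int_0^1\diag\{g_1(x,t),g_2(x,t)\}\,Q(t)Y_j(t)\,dt
$$
is solved by contraction in the norm $\max_xe^{-\eta\beta_jx}\|Y(x)\|$, and its solution satisfies \eqref{special}. In the same way, we define $Y_j^*$ for $Q^T$ and $\tilde Y_j$ for $\tilde Q$.

Put $\hat Q=[\hat q_{kj}]=\tilde Q-Q$. Suppose that $\hat Q\ne0$, and let $x_0>0$ be the largest point of its essential support. Since $\Pi=\tilde\Pi$, the Cauchy data of $\tilde Y_j$ at $x=1$ are those of a solution of \eqref{eqY}--\eqref{bc0} with the potential $Q$. By \eqref{wron} with equal potentials, it follows that $\langle Y_k^*,\tilde Y_j\rangle|_{x=1}=0$.

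Fix $k,j$ and a large $\tau$, and put $\beta=\beta_k+\beta_j$, $\eta=\tau/\beta$. Then \eqref{wron} and \eqref{special} give
\begin{equation}\label{est}
\Big|\int_0^{x_0}\hat q_{kj}\chi_k\chi_j\,dx\Big|\le\frac{C\,\mathcal I(\tau)}{|\eta+i\xi|},\qquad
\mathcal I(\tau):=\int_0^{x_0}e^{\tau x}\|\hat Q(x)\|\,dx.
\end{equation}
The function $4\chi_k\chi_j$ equals $e^{z\beta x}$ plus a signed sum of $e^{\pm z(\beta_k-\beta_j)x}$ and $e^{-z\beta x}$. Therefore, the integral on the left of \eqref{est} equals $\frac14\int e^{zt}d\mu(t)$ for a compactly supported complex measure $\mu$ independent of $z$. On the interval $(\theta\beta x_0,\beta x_0)$, where
$$
\theta=\frac{|\beta_1-\beta_2|}{\beta_1+\beta_2}<1,
$$
this measure has the density $\beta^{-1}\hat q_{kj}(t/\beta)$.

By \eqref{est}, the Fourier transform of $e^{\eta t}d\mu(t)$ belongs to $L_2(\mathbb R)$, with norm at most $C\tau^{-1/2}\mathcal I(\tau)$. Plancherel's theorem gives
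$$
\|e^{\tau x}\hat q_{kj}\|_{L_2(\theta x_0,x_0)}\le C\tau^{-1/2}\mathcal I(\tau),\qquad k,j=1,2.
$$
By the Cauchy--Schwarz inequality, for large $\tau$ the interval $(\theta x_0,x_0)$ contributes at most one half of $\mathcal I(\tau)$. Thus
$$
\int_{\theta x_0}^{x_0}e^{\tau x}\|\hat Q\|\,dx\le\int_0^{\theta x_0}e^{\tau x}\|\hat Q\|\,dx\le Ce^{\tau\theta x_0}.
$$
Letting $\tau\to\iy$, we get $\hat Q=0$ a.e.\ on $(\theta x_0,x_0)$. This contradicts the choice of $x_0$.
\end{proof}

\section{Operators with involution}\label{sec:inv}

We now return to equation \eqref{equ}. Let $\mathfrak S$ be a collection of standard spectra, each labeled by its boundary conditions.

\begin{ip}
Given $\al$ and the spectra in $\mathfrak S$, find $p$ and $q$.
\end{ip}

We say that $\mathfrak S$ is \emph{determining} if, for all $p,q,\tilde p,\tilde q\in L_1(-1,1)$, the equalities $\Lambda_{jk}=\tilde\Lambda_{jk}$ for the spectra in $\mathfrak S$ imply $p=\tilde p$ and $q=\tilde q$ a.e.

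\begin{thm}\label{thm:four}
Let $\al\in\mathcal A$, and let $\mathfrak S$ consist of four spectra, at least one from each pair. If $\mathfrak S$ contains both $\Lambda_{12}$ and $\Lambda_{34}$, or if $\al\notin\mathcal E$, then $\mathfrak S$ is determining. In particular, for every $\al\in\mathcal A$, the coefficients $p$ and $q$ are uniquely determined by the spectra of the four problems
$$
u(-1)=u(1)=0,\quad u'(-1)=u'(1)=0,\quad u(-1)=u'(1)=0,\quad u(-1)=u'(-1)=0.
$$
\end{thm}

\begin{proof}
The two omitted spectra belong to different pairs, so they share an index. Denote them by $\Lambda_{mj}$ and $\Lambda_{mk}$, and let $l$ be the remaining index. The only complete pair in $\mathfrak S$ is $\Lambda_{ml},\Lambda_{jk}$. If it is the Dirichlet--Neumann pair, then $\sigma=0$ in \eqref{defN}.

Suppose that the spectra in $\mathfrak S$ coincide for $(p,q)$ and $(\tilde p,\tilde q)$. By Lemma~\ref{lem:as}(ii), the functions $\Delta_{ml},\Delta_{jk},\Delta_{lj},\Delta_{lk}$ coincide too. Subtracting the two identities \eqref{plu}, we see that there is a meromorphic function $f(\la)$ such that
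\begin{equation}\label{deff}
\Delta_{mj}-\tilde\Delta_{mj}=f\Delta_{lj},\qquad \Delta_{mk}-\tilde\Delta_{mk}=f\Delta_{lk}.
\end{equation}
By Lemma~\ref{lem:as}(i) and (iii), for all large $|\rho|$,
\begin{gather*}
|\rho^{-\sigma_j}\Delta_{lj}|+|\rho^{-\sigma_k}\Delta_{lk}|\ge c|\rho|^{\sigma_l-1}e^h,\\
|\rho^{-\sigma_j}(\Delta_{mj}-\tilde\Delta_{mj})|+|\rho^{-\sigma_k}(\Delta_{mk}-\tilde\Delta_{mk})|\le C|\rho|^{\sigma_m-2}e^h.
\end{gather*}
Hence $f(\rho^2)=O(\rho^{\sigma-1})$ in a full neighborhood of infinity, and so $f$ is rational.

Now add $f$ times the $l$-th row of $U\tilde\Phi(1,\la)$ to its $m$-th row. By \eqref{deff}, the resulting matrix has the same six minors as $U\Phi(1,\la)$, and hence the same column space. This is exactly \eqref{shear}. Theorem~\ref{thm:rigid} gives $Q=\tilde Q$, that is, $p=\tilde p$ and $q=\tilde q$.
\end{proof}

\begin{thm}\label{thm:five}
(i) For every $\al\in\mathbb C\setminus\{-1,1\}$, any five standard spectra are determining.

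(ii) Let $\al\in\mathbb R$, $|\al|>1$, and let $(p,q)$ be such that $\Lambda_{23}\cap\Lambda_{24}=\varnothing$. If $(\tilde p,\tilde q)$ has the same spectra $\Lambda_{12},\Lambda_{34},\Lambda_{23},\Lambda_{24}$, then $p=\tilde p$ and $q=\tilde q$ a.e.

(iii) The pairs $(p,q)$ with $\Lambda_{23}\cap\Lambda_{24}=\varnothing$ form a dense $G_\delta$ subset of $L_1(-1,1)^2$.
\end{thm}

\begin{proof}
(i) By Lemma~\ref{lem:as}(ii) and \eqref{plu}, five spectra determine all six minors, and hence $\Pi(\la)$. For real $\al$ with $|\al|>1$, apply Theorem~\ref{thm:real}. For $\al\in\mathcal A$, apply Theorem~\ref{thm:rigid} with $f=0$ and $\sigma=0$; this case is essentially the theorem of \cite{B}.

(ii) Define $f$ by \eqref{deff} with $(m,l,j,k)=(1,2,3,4)$. Since $\Delta_{23}$ and $\Delta_{24}$ have no common zeros, $f$ is entire. As a quotient of entire functions of order at most $1/2$, it has order at most $1/2$. By Lemma~\ref{lem:as}(i) and (ii), $f\to0$ along the rays $\arg\la=\pm\pi/2$. The Phragm\'en--Lindel\"of and Liouville theorems give $f\equiv0$. Thus $\Pi\equiv\tilde\Pi$, and Theorem~\ref{thm:real} applies.

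(iii) For each $n$, the potentials for which $\Delta_{23}$ and $\Delta_{24}$ have no common zeros in the disk $|\la|\le n$ form an open set. By Baire's theorem, it suffices to show that this set is dense.

Fix $Q$, and consider the potentials $Q+X\mathbf 1_{(0,\delta)}$ with $X\in\mathbb C^{2\times2}$. Let $\varphi$ and $\varphi^*$ be the upper $(2\times2)$ blocks of $\Phi$ for $Q$ and $Q^T$. Regard $\Pi(\la)$ as a point of the four-dimensional Grassmannian of planes in $\mathbb C^4$. By \eqref{wron}, its derivative with respect to $X$ at $X=0$ is, in suitable bases, the linear map
$$
X\mapsto\int_0^\delta(\varphi^*)^TX\varphi\,dx.
$$
Both $\varphi$ and $\varphi^*$ have the form $(I+o(1))\diag\{1,x\}$ as $x\to0$, uniformly for $|\la|\le n$. So this map is invertible if $\delta$ is small. Hence $(X,\la)\mapsto\Pi(\la)$ is a holomorphic submersion near $\{0\}\times\{|\la|\le n\}$.

By \eqref{plu}, the equations $\Delta_{23}=\Delta_{24}=0$ define a subvariety of codimension two in the Grassmannian. Its preimage has complex dimension at most three, so the projection of this preimage to the space of matrices $X$ has measure zero. Thus almost every small $X$ gives a potential with the required property.
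\end{proof}

\begin{remark}
The values $\al=\pm1$ have to be excluded. If $\al=\pm1$, $p$ is odd, and $q=\mp p$, then the solutions of \eqref{equ} with $\la\ne0$ do not depend on $p$ at all.
\end{remark}

\section{Minimality of the spectral data}\label{sec:min}

\begin{thm}\label{thm:three}
(i) Let $\al\ne\pm1$. If $\mathfrak S$ omits both spectra of some pair, then it is not determining.

(ii) Let $\al\in\mathcal A$. Then no three standard spectra are determining.
\end{thm}

\begin{proof}
We use the triangular potentials
$$
Q^+(v_1,v_2,g)=\begin{bmatrix}v_1&g\\0&v_2\end{bmatrix},\qquad Q^-(v_1,v_2,g)=\begin{bmatrix}v_1&0\\g&v_2\end{bmatrix}.
$$
Let $\phi_j(x,\la)$ solve $-\phi_j''+v_j\phi_j=\la w_j\phi_j$ with $\phi_1(0)=\phi_2'(0)=1$ and $\phi_1'(0)=\phi_2(0)=0$. Put
$$
F(\la)=\int_0^1g(x)\phi_1(x,\la)\phi_2(x,\la)\,dx.
$$
For $Q^+$, the two basic solutions of \eqref{eqY}--\eqref{bc0} are $[\phi_1,0]^T$ and $[y,\phi_2]^T$, where $y(0)=y'(0)=0$ and $(\phi_1y'-\phi_1'y)'=g\phi_1\phi_2$. The case of $Q^-$ is similar. Computing the minors for $Q^\pm$, with all functions evaluated at $x=1$, we find
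\begin{equation}\label{tri}
\begin{aligned}
\Delta_{12}&=-2\phi_1\phi_2,& \Delta_{34}&=-2\phi_1'\phi_2',\\
\Delta_{23}&=F+(\phi_1\phi_2'+\phi_1'\phi_2),&\qquad \Delta_{14}&=F-(\phi_1\phi_2'+\phi_1'\phi_2),\\
\Delta_{13}&=\pm F+(\phi_1\phi_2'-\phi_1'\phi_2),& \Delta_{24}&=\pm F-(\phi_1\phi_2'-\phi_1'\phi_2).
\end{aligned}
\end{equation}

(i) Let $g\ne0$. By \eqref{tri}, the potentials $Q^+(v_1,v_2,g)$ and $Q^-(v_1,v_2,g)$ can differ only in the Cauchy spectra. Likewise, $Q^+(v_1,v_2,g)$ and $Q^-(v_1,v_2,-g)$ can differ only in the mixed spectra.

For the Dirichlet--Neumann pair, it suffices to find two different diagonal potentials with the same products $\phi_1\phi_2'$ and $\phi_1'\phi_2$ at $x=1$. Take $v_1(x)=\eps x$ with a small $\eps>0$. Let $z_0$ and $z_1$ be the lowest eigenvalues of $-y''+v_1y$ under the conditions $y'(0)=y(1)=0$ and $y(0)=y'(1)=0$, respectively. Let $f_0$ and $f_1$ be the corresponding positive eigenfunctions. At $\eps=0$, both eigenvalues equal $\pi^2/4$, while their derivatives in $\eps$ are $2\int_0^1x\cos^2\frac{\pi x}2\,dx$ and $2\int_0^1x\sin^2\frac{\pi x}2\,dx$. So $z_0-z_1$ is small and non-zero.

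The Wronskian $\mathcal W=f_0f_1'-f_0'f_1$ is positive at both endpoints. It is monotone, because $\mathcal W'=(z_0-z_1)f_0f_1$. Hence $\mathcal W>0$ on $[0,1]$, and we can apply the Darboux--Crum transformation \cite{Crum}:
$$
\tilde v_1=v_1-2(\ln\mathcal W)'',\qquad \tilde\phi_1=\phi_1-(z_0-z_1)\frac{f_1}{\mathcal W}\int_0^xf_0\phi_1\,dt.
$$
The function $\tilde\phi_1$ solves the equation with the potential $\tilde v_1$. It satisfies the required initial conditions, since $f_1(0)=0$. Put $\la_j=z_j/w_1$. Using the relations $f_0(1)=f_1'(1)=0$ and $(z_0-\la w_1)\int_0^1f_0\phi_1\,dt=-f_0'(1)\phi_1(1)$, we get
$$
\tilde\phi_1(1)=\frac{\la-\la_1}{\la-\la_0}\,\phi_1(1),\qquad \tilde\phi_1'(1)=\phi_1'(1).
$$

Next, take the constant potential $v_2=\la_1w_2-\pi^2/4$. For it,
$$
\int_0^1\sin\frac{\pi x}2\,\phi_2\,dx=\frac{\phi_2'(1)}{w_2(\la_1-\la)}.
$$
Apply Lemma~\ref{lem:scalar} with $\zeta=\la w_2-v_2$, $k_0=0$, and $k_1=w_2(\la_0-\la_1)\sin\frac{\pi x}2$. It provides a potential $\tilde v_2$ such that
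$$
\tilde\phi_2(1)=\phi_2(1),\qquad \tilde\phi_2'(1)=\frac{\la-\la_0}{\la-\la_1}\,\phi_2'(1).
$$
Thus $\diag\{v_1,v_2\}$ and $\diag\{\tilde v_1,\tilde v_2\}$ are the required potentials.

(ii) By (i), we may assume that $\mathfrak S$ contains exactly one spectrum from each pair. Take $v_2=0$. Lemma~\ref{lem:ell} provides a constant $v_1$ and functions $g\ne0$, $k_0$, $k_1$ such that
\begin{equation}\label{key}
F(\la)=\phi_1(1)\int_0^1k_1\phi_2\,dx+\phi_1'(1)\int_0^1k_0\phi_2\,dx.
\end{equation}
We choose them with $k_0=0$ if $\Lambda_{12}\in\mathfrak S$, and with $k_1=0$ if $\Lambda_{34}\in\mathfrak S$. Multiplying $g,k_0,k_1$ by a small constant, we may apply Lemma~\ref{lem:scalar} with $\zeta=\la w_2$. It gives a potential $\tilde v_2$ with
$$
\tilde\phi_2(1)=\phi_2(1)+\int_0^1k_0\phi_2\,dx,\qquad \tilde\phi_2'(1)=\phi_2'(1)+\int_0^1k_1\phi_2\,dx.
$$

By \eqref{tri} and \eqref{key}, passing from $\diag\{v_1,0\}$ to $\tilde Q=\diag\{v_1,\tilde v_2\}$ preserves the minor of the first pair that occurs in $\mathfrak S$. It adds $F$ or $-F$ to each of the other two minors that occur in $\mathfrak S$. By \eqref{tri}, passing from $\diag\{v_1,0\}$ to one of the four potentials $Q^+(v_1,0,\pm g)$, $Q^-(v_1,0,\pm g)$ has the same effect, since these potentials realize all four combinations of signs. The chosen potential has the same three spectra as $\tilde Q$, but it is not diagonal.
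\end{proof}

Theorems~\ref{thm:four}, \ref{thm:five}, and \ref{thm:three} give a complete classification for $\al\in\mathcal A\setminus\mathcal E$: \emph{a collection of standard spectra is determining if and only if it has at least four members and meets all three pairs.}

\begin{remark}
We have not settled the following questions.

(a) For real $\al$ with $|\al|>1$, we do not know whether the disjointness condition in Theorem~\ref{thm:five}(ii) can be removed. For these $\al$, our results only place the least size of a determining collection between three and five.

(b) For $\al\in\mathcal A\cap\mathcal E$, the least size is four. However, we do not decide which of the quadruples containing exactly one of $\Lambda_{12},\Lambda_{34}$ are determining.

(c) Theorem~\ref{thm:three} concerns the six standard problems. It does not cover arbitrary triples of boundary conditions.
\end{remark}

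\section*{Appendix}
\setcounter{section}{6}
\setcounter{equation}{0}
\setcounter{thm}{0}

Here we prove the two lemmas used in Section~\ref{sec:min}. The first one is an $L_1$ version of the known local solvability of the scalar inverse problem by Cauchy data (cf.\ \cite{B20}). Let $\psi(x,\zeta)$ solve $-\psi''+v\psi=\zeta\psi$ with $\psi(0)=0$ and $\psi'(0)=1$. Let $\psi_0$ be this solution for $v=0$.

\begin{lem}\label{lem:scalar}
Let $k_0\in W_1^1[0,1]$ and $k_1\in L_1(0,1)$ have sufficiently small norms, and let $k_0(0)=k_0(1)=0$. Then there exists $v\in L_1(0,1)$ such that, for all $\zeta$,
$$
\psi(1,\zeta)=\psi_0(1,\zeta)+\int_0^1k_0\psi_0\,dx,\qquad \psi'(1,\zeta)=\psi_0'(1,\zeta)+\int_0^1k_1\psi_0\,dx.
$$
\end{lem}

\begin{proof}
We use the transformation operator (see \cite{Mar,FY}):
$$
\psi(x,\zeta)=\psi_0(x,\zeta)+\int_0^xK(x,t)\psi_0(t,\zeta)\,dt.
$$
Its kernel is $K(x,t)=H(\frac{x+t}2,\frac{x-t}2)$, where
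$$
H(\xi,\eta)=\frac12\int_\eta^\xi v(a)\,da+\int_\eta^\xi\!\int_0^\eta v(a+b)H(a,b)\,db\,da,\qquad 0\le\eta\le\xi\le1-\eta.
$$
The double integral is a bounded bilinear map $L_1\times C\to C^1$. Therefore, the map
$$
v\mapsto(K_t(1,\cdot),K_x(1,\cdot))\in L_1(0,1)^2
$$
is analytic near $v=0$. Its derivative at zero sends $v$ to the pair of functions $\frac14\big(v(\frac{1+t}2)\pm v(\frac{1-t}2)\big)$, and so it is an isomorphism. By the inverse function theorem, there exists $v$ with $K_t(1,\cdot)=k_0'$ and $K_x(1,\cdot)=k_1$. Since $K(1,0)=0$, we have $K(1,\cdot)=k_0$. In particular, $K(1,1)=0$, and both formulas follow.
\end{proof}

\begin{lem}\label{lem:ell}
Let $\al\in\mathcal A$, $v_2=0$, and $\nu\in\{0,1\}$. Then there exist a constant $v_1$, a non-zero function $g\in L_1(0,1)$, and functions $k_1\in L_1(0,1)$, $k_0\in W_1^1[0,1]$ with $k_0(0)=k_0(1)=0$, such that $k_\nu=0$ and \eqref{key} holds for all $\la$.
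\end{lem}

\begin{proof}
In the triangle $\Omega=\{(s,t)\colon 0<s<\min\{t,2-t\}\}$, consider the Dirichlet problem for the operator
$$
\mathcal D=-w_1^{-1}\partial_t^2+w_2^{-1}\partial_s^2=-(1+\al)\partial_t^2-(1-\al)\partial_s^2.
$$
Since $\al\in\mathcal A$, there is a constant $\varkappa$ such that both numbers $\varkappa(1\pm\al)$ lie in the open right half-plane. Hence $\varkappa\mathcal D$ is defined by a coercive sectorial form on $H_0^1(\Omega)$. It can be written as $\mathcal H^{1/2}(I+i\mathcal B)\mathcal H^{1/2}$, where $\mathcal B$ is bounded and self-adjoint, and the form of $\mathcal H>0$ is comparable to the Dirichlet integral. So $\mathcal D^{-1}$ is injective, its singular values are $O(n^{-1})$, and its numerical range lies in a sector of opening less than $\pi$. The same holds for its restrictions to the functions that are odd or even under $t\mapsto2-t$.

The Keldysh--Lidskii theorem \cite[Ch.~V, Theorem~6.1]{GK} states that a compact operator has a complete system of root vectors if, for some $\gamma\ge1$, its numerical range lies in a sector of opening $\pi/\gamma$ and its singular values are $o(n^{-1/\gamma})$. Therefore, $\mathcal D\omega=\mu\omega$ for some $\mu\in\mathbb C$ and some non-zero $\omega\in H_0^1(\Omega)$. We take $\omega$ odd under $t\mapsto 2-t$ if $\nu=0$, and even if $\nu=1$.

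By elliptic regularity \cite{Ag}, $\omega$ is analytic in $\Omega$ and smooth up to the open sides. Near the vertices, we use Widman's hole-filling argument \cite{Wid}. Let $E(\varrho)$ be the integral of $|\nabla\omega|^2$ over the part of $\Omega$ within distance $\varrho$ of a vertex. Caccioppoli's inequality and Poincar\'e's inequality on circular arcs give
$$
E(\varrho)\le C\big(E(2\varrho)-E(\varrho)\big)+C\varrho^2E(2\varrho).
$$
Thus $E(\varrho)\le\vartheta E(2\varrho)$ for small $\varrho$, with some $\vartheta<1$. Hence $E(\varrho)=O(\varrho^{2\delta})$ for some $\delta>0$. Local elliptic estimates, rescaled to the distance $\varrho$ from the vertex, now yield
\begin{equation}\label{vertex}
|\omega|\le C\varrho^\delta,\qquad|\nabla\omega|\le C\varrho^{\delta-1}.
\end{equation}

Put $v_1=-\mu w_1$. For every $\la$, the function $\phi_1(t,\la)\phi_2(s,\la)$ then satisfies the same equation as $\omega$, and it vanishes at $s=0$. Apply Green's formula to these two functions in the triangle $0<s<t<1$. By \eqref{vertex}, the vertices give no contribution. On the side $s=t$, we have $\omega=0$ and $\omega_t=-\omega_s$. Since $w_2^{-1}-w_1^{-1}=-2$, we obtain
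$$
-2w_1\int_0^1\omega_s(x,x)\phi_1\phi_2\,dx=\phi_1(1)\int_0^1\omega_t(s,1)\phi_2\,ds-\phi_1'(1)\int_0^1\omega(s,1)\phi_2\,ds.
$$
This is \eqref{key} with
$$
g(x)=-2w_1\omega_s(x,x),\qquad k_1(s)=\omega_t(s,1),\qquad k_0(s)=-\omega(s,1).
$$
These functions belong to the required classes by \eqref{vertex}, and $k_\nu=0$ by parity. Finally, if $g=0$, then $\omega$ has zero Cauchy data on the side $s=t$. Holmgren's theorem and analyticity would then give $\omega\equiv0$, a contradiction.
\end{proof}

\begin{example}
For $\al=0$, the operator $\mathcal D$ is minus the Laplacian. In the case $\nu=0$, one can take $\omega=\sin\pi s\sin2\pi t-\sin2\pi s\sin\pi t$. This gives $v_1=-5\pi^2$ and $g(x)=-4\pi\sin^3\pi x$.
\end{example}

\end{document}
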